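\documentclass{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Div}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fk}{\mathfrak{k}}

\begin{document}

\title{Einstein manifolds with nonnegative curvature and maximal torus symmetry}
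\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{53C25, 53C20}
\keywords{Einstein manifold, nonnegative sectional curvature, symmetry rank, torus bundle}

\begin{abstract}
We classify the closed simply-connected Einstein manifolds of nonnegative sectional curvature and maximal symmetry rank in dimensions five and six. They are the round $5$-sphere, the Wang--Ziller metrics on $S^2\times S^3$, and the product of two round $3$-spheres; in particular, they are homogeneous. In every dimension, we show that a torus-invariant Einstein metric of nonnegative curvature on a free torus quotient of a product of $3$-spheres is a Wang--Ziller metric. As a consequence, the classification extends to isotropy-maximal actions of maximal rank in all dimensions not congruent to $1$ modulo $3$.
\end{abstract}

\maketitle

\section{Introduction}\label{intr}

A Riemannian metric $g$ is \textit{Einstein} if
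\begin{align}\label{ee}
\Ric(g)=\lambda g
\end{align}
for a constant $\lambda$. Closed solutions of \eqref{ee} with $\lambda>0$ are plentiful, but very few of the known ones have nonnegative sectional curvature, and it is an old problem to find all that do. In dimension four the problem was taken up by Berger \cite{Ber61}, and later by Gursky and LeBrun \cite{GurLeB99} and Yang \cite{Yan00}, among others. The expected answer was that such a metric is locally symmetric. Liu \cite{Liu25} proved this for metrics invariant under a $2$-torus, and a proof without symmetry has been given in the recent preprints \cite{OAI26a, OAI26b} (see also \cite{Che26, GurMal26}). In dimension seven, on the other hand, Dearricott \cite{Dea04} found inhomogeneous Einstein metrics of positive sectional curvature. This leaves the dimensions in between, where it is not known whether a closed Einstein manifold of nonnegative curvature has to be locally homogeneous.

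As in dimension four, the first case to decide is that of an isometric torus action of \textit{cohomogeneity two}, i.e., of rank $n-2$ in dimension $n$. Each of the two curvature conditions is quite flexible in this setting. Nonnegatively curved metrics of this kind exist on $S^5$, on both $3$-sphere bundles over $S^2$, and on $S^3\times S^3$, and on no other simply-connected manifold of dimension five or six \cite{GalSea11}. Einstein metrics with $T^3$ symmetry on the two $3$-sphere bundles come in infinite families, most of them inhomogeneous \cite{WanZil90, HasSakYas05, GauMarSpaWal04, CveLuPagPop09}; see \cite{LiSun26, Ozu26} for the recent four-dimensional examples. In this paper we determine which metrics satisfy both conditions, and we treat the corresponding question for a large class of torus actions in higher dimensions.

The answer involves the following metrics of Wang and Ziller \cite{WanZil90}.

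\begin{definition}\label{wz}
A \textit{Wang--Ziller space} over $(S^2)^m$ is a simply-connected Einstein manifold which is a principal $K$-bundle over a product of $m$ round $2$-spheres, where $K$ is a (possibly trivial) torus, such that the projection is a Riemannian submersion, the metric is $K$-invariant with totally geodesic fibers, and the curvature form of the connection is $\sum_jq_j\omega_j$. Here the $q_j\in\fk$ are constant and the $\omega_j$ are the area forms of the factors.
\end{definition}

These spaces are homogeneous under $SU(2)^m\times K$. For coprime integers $p\ge q\ge0$, the circle bundle over $S^2\times S^2$ with Euler class $(p,q)$ carries such a metric, unique up to scaling, and we denote the resulting space by $T^{p,q}$. It is diffeomorphic to $S^2\times S^3$, and $T^{1,0}$ is the Einstein product of round spheres. Our first result is the classification in dimensions five and six.

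\begin{theorem}\label{low}
Let $(M^n,g)$, $n=5$ or $6$, be a closed simply-connected Einstein manifold of nonnegative sectional curvature whose isometry group contains a torus of rank $n-2$. Then, up to scaling, $(M,g)$ is the round $S^5$, one of the spaces $T^{p,q}$, or the product of two round $3$-spheres of equal radii. Conversely, all these spaces satisfy the hypotheses.
\end{theorem}

\begin{remark}
A closed simply-connected manifold of nonnegative curvature and dimension $n\ge7$ has no isometric action of $T^{n-2}$ (see \S\ref{cl}). So Theorem \ref{low} and \cite{Liu25} together settle the case of cohomogeneity two in every dimension $n\ge4$. In contrast to dimension four, the list is infinite and contains spaces which are not symmetric.
\end{remark}

\begin{remark}
It follows that every inhomogeneous $T^3$-invariant Einstein metric on a closed simply-connected $5$-manifold has a plane of negative curvature. Also, the non-spin $3$-sphere bundle over $S^2$ carries $T^3$-invariant metrics of nonnegative curvature and $T^3$-invariant Einstein metrics, but no $T^3$-invariant metric with both properties.
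\end{remark}

Theorem \ref{low} is deduced from two rigidity theorems which hold in arbitrarily high dimensions. Let $Z$ be a product of spheres of dimensions at least $3$, let $\widehat T$ be the standard maximal torus acting on it, and let $H\subset\widehat T$ be a subtorus acting freely. The torus $T=\widehat T/H$ acts on $Z/H$, and we call a metric on $Z/H$ \textit{invariant} if $T$ preserves it. Our second result is the main one.

\begin{theorem}\label{cube}
Let $g$ be an invariant Einstein metric of nonnegative sectional curvature on $(S^3)^m/H$, where $m\ge1$ and $H$ is any subtorus acting freely. Then $((S^3)^m/H,g)$ is a Wang--Ziller space over $(S^2)^m$.
\end{theorem}

\begin{remark}
Every quotient $(S^3)^m/H$ has an invariant metric of nonnegative curvature. The class contains $\C P^2\sharp\pm\C P^2$ and all Bott manifolds. By Theorem \ref{cube}, the only Bott manifold with an invariant Einstein metric of nonnegative curvature is $(S^2)^m$. Which Wang--Ziller spaces actually have nonnegative curvature is decided by a matrix inequality (Proposition \ref{crit}).
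\end{remark}

Our third result concerns a sphere factor of higher dimension.

\begin{theorem}\label{prod}
Let $4\le k\le7$ and $m\ge0$. Every invariant Einstein metric of nonnegative sectional curvature on $S^k\times(S^3)^m$ is a product of round metrics.
\end{theorem}

An effective action of $T^r$ on $M^n$ is \textit{isotropy-maximal} if some isotropy group has dimension $n-r$, the largest possible value. Escher and Searle \cite{EscSea21}, extending work of Wiemeler \cite{Wie15}, showed that in nonnegative curvature these are exactly the actions on the manifolds $Z/H$ above, and that $r\le\lfloor 2n/3\rfloor$. In the case of equality we obtain

\begin{theorem}\label{high}
Let $(M^n,g)$, $n\not\equiv1$ mod $3$, be a closed simply-connected Einstein manifold of nonnegative sectional curvature with an isometric isotropy-maximal action of a torus of rank $\lfloor2n/3\rfloor$. Then $(M,g)$ is one of the following:
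\begin{enumerate}
  \item a product $(S^3)^m$ of round spheres, with $n=3m$;
  \item a product $S^5\times(S^3)^m$ of round spheres, with $n=3m+5$;
  \item a Wang--Ziller space over $(S^2)^m$ with $\dim K=m-1$, with $n=3m-1$.
\end{enumerate}
Conversely, the Einstein products in $(1)$ and $(2)$, and all the spaces in $(3)$, satisfy the hypotheses.
\end{theorem}

\begin{remark}
When $n\equiv1$ mod $3$, Theorems \ref{cube} and \ref{prod} cover three of the five families of maximal rank. They do not cover $S^5\times S^5\times(S^3)^m$ or $(S^5\times(S^3)^m)/S^1$. Nor do we decide the question of homogeneity in dimensions five and six for metrics with less symmetry.
\end{remark}

The work closest to ours is that of Liu \cite{Liu25}, which contains the four-dimensional cases of Theorems \ref{cube} and \ref{prod}. Several of our tools are borrowed. The integrability of the horizontal distribution is a version of the orthogonal transitivity theorem of general relativity \cite{Car69}. We write \eqref{ee} as a matrix equation for the non-diagonal metric on the torus orbits, as Chen \cite[\S3]{Che11} does in cohomogeneity one. Theorem \ref{prod} combines the Mazur identity \cite{Maz82} with a theorem of Tachibana \cite{Tac74}. The new part is the proof of Theorem \ref{cube}. There the orbit space is a flat box, so the volume of the orbits is an explicit eigenfunction, and a theorem of Wilking \cite{Wil07} confines the derivative of the orbit metric in each coordinate direction to a fixed plane. These two facts force the variables to separate, after which the system can be integrated.

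Here is an outline of the paper. In \S\ref{tq}, we collect the facts we need about the manifolds $Z/H$. In \S\ref{es}, we show that the action on an invariant Einstein metric has a section, and reduce \eqref{ee} to a system on the orbit space. The curvature of the Wang--Ziller spaces is computed in \S\ref{ws}. We prove Theorem \ref{cube} in \S\ref{fo} and Theorem \ref{prod} in \S\ref{ps}, and deduce Theorems \ref{low} and \ref{high} in \S\ref{cl}.

\section{Torus quotients of products of spheres}\label{tq}

\subsection{Topology}\label{top}

Let $Z$ be a product of unit spheres $S^{2k-1}\subset\C^k$ and $S^{2k}\subset\C^k\oplus\R$, each with $k\ge2$. Denote by $z_a$ the complex coordinates of all the factors, and by $\widehat T$ the torus which rotates them independently. Let $H\subset\widehat T$ be a subtorus acting freely, and put
\begin{align*}
M=Z/H,&&T=\widehat T/H,&&n=\dim M,&&r=\dim T.
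\end{align*}
The manifold $M$ is closed and simply-connected. Let $\ell_a\in\ft$ be the image of the generator of the rotation of $z_a$, normalized to have period $2\pi$. We identify elements of $\ft$ with the vector fields they generate. The following facts are immediate from the construction.

\begin{enumerate}
  \item The $\ell_a$ generate the lattice $\Lambda=\{X\in\ft:\exp(2\pi X)=1\}$. In particular, they span $\ft$.
  \item At a point where exactly the coordinates $z_a$, $a\in I$, vanish, the isotropy group is the direct product of the circles generated by the $\ell_a$, $a\in I$. The slice representation is the sum of the standard representation on $\C^I$ and a trivial one.
  \item $T$ acts freely on the open set $M_0$ where no $z_a$ vanishes, and $M\setminus M_0$ is a finite union of closed submanifolds $M_a=\{z_a=0\}$ of codimension two.
  \item The orbit space $Q=M/T$ is the part of the real locus $Z_\R\subset Z$ where all $z_a\ge0$. Its interior $Q^\circ=M_0/T$ is contractible, and its facets are the $M_a/T$.
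\end{enumerate}
Note that $Z_\R$ is a product of spheres. A factor $S^3$ of $Z$ contributes a circle to $Z_\R$ and an interval to $Q$. A factor $S^4$ or $S^5$ contributes a $2$-sphere to $Z_\R$, and a factor $S^6$ or $S^7$ contributes a $3$-sphere.

\begin{theorem}[Escher--Searle \cite{EscSea21}]\label{esea}
A closed simply-connected Riemannian manifold of nonnegative sectional curvature with an isometric, effective, isotropy-maximal torus action is equivariantly diffeomorphic to some $Z/H$ with the action of $\widehat T/H$.
\end{theorem}

In \cite{EscSea21} the action is said to be induced by a linear action on $Z$. It is that of the whole torus $\widehat T/H$, since an isotropy-maximal action does not extend to an effective action of a larger torus.

\subsection{Geometry}\label{geo}

Let $g$ be an invariant metric on $M$. The Gram matrix $h(X,Y)=g(X,Y)$, $X,Y\in\ft$, is a continuous function on $Q$, which is smooth and positive-definite on $Q^\circ$. The orthogonal complements of the orbits define a principal connection $\theta$ on $M_0\rightarrow Q^\circ$, and
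\begin{align}\label{met}
g=g_Q+h(\theta,\theta)
\end{align}
on $M_0$, where $g_Q$ is the quotient metric. Norms of $\ft$-valued forms are always taken with respect to $g$ and $h$. By $(2)$ above, $\ell_a$ rotates the normal planes of $M_a$ with unit speed. Hence
\begin{align}\label{angle}
|\ell_a|/x\rightarrow1\quad\mbox{as }x\rightarrow0
\end{align}
along any geodesic which leaves $M_a$ orthogonally and is parametrized by arc length $x$.

We shall compare $g$ with the metric $g_0$ induced by the round metrics on $Z$. Its connection $\theta_0=\sum_a\ell_a\,d\arg z_a$ is flat. Since $M$ is compact, $g$ and $g_0$ are uniformly equivalent.

Finally, because the $M_a$ have codimension two, products of the usual logarithmic cutoffs give invariant Lipschitz functions $\chi_\varepsilon:M\rightarrow[0,1]$ with compact support in $M_0$ such that
\begin{align}\label{cut}
\chi_\varepsilon\rightarrow1\mbox{ pointwise on }M_0,&&\int_M|d\chi_\varepsilon|^2\rightarrow0,&&\mbox{as }\varepsilon\rightarrow0.
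\end{align}

\section{The Einstein system}\label{es}

From now on, except in \S\ref{ws}, $g$ is an invariant Einstein metric of nonnegative sectional curvature on $M=Z/H$. Then $\lambda>0$, for otherwise $g$ would be flat.

\subsection{Sections}

\begin{lemma}\label{flat}
The curvature form $\Omega=d\theta$ vanishes.
\end{lemma}

\begin{proof}
The form $\beta=\theta-\theta_0$ is basic, and $\Omega=d\beta$. It is bounded, because $\theta$ and $\theta_0$ represent the orthogonal projections onto the orbits for the equivalent metrics $g$ and $g_0$.

For $X\in\ft$, the dual $1$-form $X^\flat=h(X,\theta)$ of the Killing field $X$ satisfies $\delta dX^\flat=2\lambda X^\flat$. Let $\gamma$ be a basic $1$-form with compact support in $M_0$. Then $\langle X^\flat,\gamma\rangle=0$. Moreover $dX^\flat$ is the sum of $h(X,\Omega)$ and a form with one vertical leg, which is orthogonal to $d\gamma$. Hence
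\begin{align*}
\int_M\langle h(X,\Omega),d\gamma\rangle=\int_M\langle dX^\flat,d\gamma\rangle=0.
\end{align*}
Let $X$ run through a basis of $\ft$, take for $\gamma$ the corresponding component of $\chi_\varepsilon^2\beta$, and add. We obtain
\begin{align*}
\int_M\chi_\varepsilon^2|\Omega|^2=-2\int_M\chi_\varepsilon\langle\Omega,d\chi_\varepsilon\wedge\beta\rangle
\le C\Big(\int_M\chi_\varepsilon^2|\Omega|^2\Big)^{1/2}\Big(\int_M|d\chi_\varepsilon|^2\Big)^{1/2}.
\end{align*}
By \eqref{cut} and Fatou's lemma, $\Omega=0$.
\end{proof}

As $Q^\circ$ is simply-connected, we may now identify $M_0$ with $Q^\circ\times T$ in such a way that $\theta$ is the Maurer--Cartan form of $T$. We write $G[2]$ for the subgroup of elements of order at most two in a torus $G$.

\begin{proposition}\label{sec}
The closure $\Sigma$ of $Q^\circ\times T[2]$ is a closed totally geodesic submanifold of $M$, homeomorphic to $Z_\R/H[2]$. The set $\Sigma\setminus M_0$ is a union of closed totally geodesic hypersurfaces of $\Sigma$ which meet at right angles and are locally fixed by reflections in $T[2]$. The closure of $Q^\circ\times\{1\}$ projects homeomorphically onto $Q$.
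\end{proposition}

\begin{proof}
By \eqref{met}, $\tau(x,t)=(x,t^{-1})$ is an isometry of $M_0$. Since $M\setminus M_0$ has codimension two, $M$ is the metric completion of $M_0$, so $\tau$ extends to an isometry of $M$. It induces the identity on $Q$ and satisfies $\tau\circ t=t^{-1}\circ\tau$ for $t\in T$. Its fixed set in $M_0$ is $Q^\circ\times T[2]$. A component of the fixed set which meets $M_0$ intersects each $M_a$ in a totally geodesic submanifold of positive codimension. So $\Sigma$ is the union of these components.

Let $p\in\Sigma$, with slice $\C^I\oplus\R^j$. The differential $d\tau_p$ is $-\Id$ on the tangent space of the orbit, an antilinear involution on each summand $\C$, and the identity on $\R^j$. Thus near $p$ the manifold $\Sigma$ is modeled on $\R^I\oplus\R^j$, the set $\Sigma\setminus M_0$ corresponds to the coordinate hyperplanes of $\R^I$, and $T_p[2]$ acts by the reflections in them, where $T_p$ is the isotropy group. If $tp\in\Sigma$, then $t^2\in T_p$, and hence $t\in T[2]\cdot T_p$ because $T_p$ is a torus. So $\Sigma$ meets the orbit of $p$ in $T[2]p$, and $T[2]$ permutes the orthants at the points of $T[2]p$ simply transitively. It follows that the closure of each sheet $Q^\circ\times\{t\}$ has exactly one point over each point of $Q$.

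Therefore $\Sigma$ is homeomorphic to the quotient of $Q\times T[2]$ in which $(x,t)$ and $(x,t')$ are identified when $t^{-1}t'$ lies in the isotropy group over $x$. The same description applies to $Z_\R/H[2]$.
\end{proof}

\begin{corollary}\label{box}
\begin{enumerate}
  \item If $Z=(S^3)^m$, then $\Sigma$ is flat and $Q$ is isometric to a rectangular box $\prod_{i=1}^m[0,a_i]$.
  \item If $Z=S^k\times(S^3)^m$ with $4\le k\le7$, then $\Sigma$ has nonnegative curvature operator.
\end{enumerate}
\end{corollary}

\begin{proof}
The closed manifold $\Sigma$ has nonnegative sectional curvature. By the splitting theorem \cite{CheGro71}, its universal cover $\widetilde\Sigma$ is the Riemannian product of a closed manifold $C$ and a Euclidean space. Since $H[2]$ acts freely, $\widetilde\Sigma$ is homeomorphic to the universal cover of $Z_\R$.

In case $(1)$, $C$ is contractible, hence a point. The preimage of $\Sigma\setminus M_0$ in $\widetilde\Sigma=\R^m$ is a locally finite union of hyperplanes, and $Q$ lifts to the closure of a component of its complement. So $Q$ is a convex polytope with the face structure of a cube, any two of whose non-opposite facets are orthogonal. Such a polytope is a box.

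In case $(2)$, $C$ is homotopy equivalent to $S^2$ or $S^3$, so $\dim C\le3$. Every bivector on $C$ is then decomposable, and the curvature operator of $C$ is nonnegative.
\end{proof}

\subsection{The equations}

Define a $1$-form on $Q^\circ$ with values in $\mbox{End}(\ft)$, and a positive function on $Q^\circ$, by
\begin{align*}
L=\tfrac12h^{-1}dh,&&\rho=\sqrt{\det h}.
\end{align*}
Each $L_v$ is $h$-symmetric, and $\tr L=d\log\rho$. For an orthonormal frame $\{e_i\}$ of $Q^\circ$, let
\begin{align*}
\Div L=\sum_i\big((\nabla_{e_i}L)_{e_i}+(\tr L_{e_i})L_{e_i}\big),
\end{align*}
where $\nabla$ acts on the form part only. The matrix entries of $\Div L$ are the divergences in $(M_0,g)$ of the entries of $L$.

\begin{lemma}\label{sys}
For horizontal vectors $v,w$ and $X\in\ft$, we have
\begin{align}
\label{jac}&R(X,v)v=-\big((\nabla_vL)_v+L_v^2\big)X,\\
\label{ver}&\Div L=-\lambda\Id,\\
\label{hor}&\Ric_Q(v,w)-\nabla^2\log\rho(v,w)-\tr(L_vL_w)=\lambda g_Q(v,w).
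\end{align}
In particular, $\Delta_Q\rho=-r\lambda\rho$.
\end{lemma}

\begin{proof}
By Lemma \ref{flat}, the covariant derivative of the Killing field $X$ in the direction $v$ is $L_vX$. So \eqref{jac} is the Jacobi equation for $X$ along a horizontal geodesic. Taking its trace and adding the Ricci tensor of the totally geodesic leaves $Q^\circ\times\{t\}$ gives \eqref{hor}. The orbits are flat and have shape operators $L_{e_i}$. By the Gauss equation, the vertical planes contribute $-\sum_i((\tr L_{e_i})L_{e_i}-L_{e_i}^2)$ to the Ricci endomorphism on $\ft$. Adding \eqref{jac} for $v=e_i$ gives \eqref{ver}. The last assertion is the trace of \eqref{ver}.
\end{proof}

\section{Wang--Ziller spaces}\label{ws}

Consider a principal $K$-bundle over $(S^2)^m$ with a metric as in Definition \ref{wz}, not yet assumed to be Einstein. Let $\kappa_j$ be the Gauss curvature of the $j$th factor, and let $J_j$ be its complex structure, extended by zero to the other factors. The action of $SU(2)^m$ on the base preserves the curvature form, so it lifts to an action preserving the connection. Hence the total space is homogeneous.

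For $U\in\fk$, put $J_U=\sum_j\langle q_j,U\rangle J_j$. These endomorphisms are parallel and commute with each other. So in O'Neill's formulas \cite[9.28]{Bes87} the components of $R$ with an odd number of vertical entries vanish, as do the components $\langle R(X,Y)U,V\rangle$, and $\langle R(X,U)V,Y\rangle=\frac14\langle J_UX,J_VY\rangle$. Here $X,Y$ are horizontal and $U,V$ are vertical. With $a_j=\omega_j(X,Y)$, it follows that
\begin{align}\label{curv}
\langle R(X+U,Y+V)(Y+V),X+U\rangle=\sum_j\kappa_ja_j^2-\frac34\Big|\sum_ja_jq_j\Big|^2+\frac14|J_VX-J_UY|^2.
\end{align}
The metric is Einstein if and only if
\begin{align}\label{wze}
\sum_jq_j\otimes q_j=2\lambda\Id_{\fk},&&\kappa_j=\lambda+\tfrac12|q_j|^2\quad(1\le j\le m)
\end{align}
(cf. \cite{WanZil90}). In that case the matrix $\mathcal P=(\langle q_i,q_j\rangle/2\lambda)$ is an orthogonal projection of $\R^m$ of rank $\dim K$.

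\begin{proposition}\label{crit}
A Wang--Ziller space over $(S^2)^m$ has nonnegative sectional curvature if and only if
\begin{align}\label{ineq}
\sum_j(1+\mathcal P_{jj})a_j^2\ge\frac32|\mathcal Pa|^2\quad\mbox{for all }a\in\R^m.
\end{align}
This holds whenever $\dim K\ge m-1$.
\end{proposition}

\begin{proof}
Every $a\in\R^m$ has the form $(\omega_j(X,Y))_j$, so the criterion follows from \eqref{curv} and \eqref{wze}. It is clearly satisfied if $\mathcal P=\Id$. If $\dim K=m-1$, then $\mathcal P=\Id-e\otimes e$ for a unit vector $e$, and we must show that
\begin{align*}
\Psi(a)=\sum_j\Big(\frac12-e_j^2\Big)a_j^2+\frac32\langle a,e\rangle^2\ge0.
\end{align*}
This is obvious unless some $e_j^2>\frac12$, say $\sigma=e_1^2-\frac12>0$. Write $a=(a_1,a')$ and $e=(e_1,e')$. Since $\frac12-e_j^2\ge\frac12-|e'|^2=\sigma$ for $j\ge2$, we have
\begin{align*}
\Psi(a)\ge\sigma(|a'|^2-a_1^2)+\frac32\langle a,e\rangle^2.
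\end{align*}
So we may assume $|a_1|>|a'|$. Then
\begin{align*}
\langle a,e\rangle^2\ge(|a_1||e_1|-|a'||e'|)^2\ge(a_1^2-|a'|^2)(e_1^2-|e'|^2)=2\sigma(a_1^2-|a'|^2),
\end{align*}
and $\Psi(a)\ge0$.
\end{proof}

\begin{example}\label{full}
If $\dim K=m$, then the $q_j$ are orthogonal and $|q_j|^2=\kappa_j=2\lambda$. The space is the product of $m$ round $3$-spheres.
\end{example}

\begin{example}\label{tpq}
Let $m=2$ and $\dim K=1$, and put $l=\mathcal P_{11}\in[0,1]$, so that $\mathcal P_{22}=1-l$. Up to signs, the two Euler numbers of the bundle are in the ratio
\begin{align*}
\frac{\sqrt l}{1+l}:\frac{\sqrt{1-l}}{2-l}.
\end{align*}
Since $\sqrt l/(1+l)$ is strictly increasing on $[0,1]$, each ratio in $[0,\infty]$ occurs for exactly one $l$. The Euler numbers are coprime because the total space is simply-connected, and they determine the length of the fiber. These are the spaces $T^{p,q}$, and all of them have nonnegative curvature.
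\end{example}

\begin{example}
For the circle bundle over $(S^2)^m$ with $|q_1|=\cdots=|q_m|$, the vector $a=(q_j)$ violates \eqref{ineq} as soon as $m\ge3$.
\end{example}

\section{Flat orbit spaces}\label{fo}

In this section $Z=(S^3)^m$, and we prove Theorem \ref{cube}. By Corollary \ref{box}, $Q=\prod_i[0,a_i]$, with Euclidean coordinates $x_i$. We write $\partial_i=\partial/\partial x_i$ and $L_i=L_{\partial_i}$, and we call a segment in $Q^\circ$ parallel to the $i$th axis, and running from one facet to the opposite one, an \textit{$i$-line}. Let $\ell_i^+$ and $\ell_i^-$ be the vectors $\ell_a$ which belong to the facets $x_i=0$ and $x_i=a_i$. The subspaces
\begin{align*}
P_i=\mbox{span}\{\ell_i^+,\ell_i^-\}\subset\ft
\end{align*}
have dimension $1$ or $2$, and together they span $\ft$. Let $\Pi_i$ be the $h$-orthogonal projection onto $P_i$. Unlike $P_i$, it depends on the point of $Q^\circ$.

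\subsection{The shape operators}

Put
\begin{align*}
\alpha_i=\frac{\pi}{a_i},&&w_i=\alpha_i\cot(\alpha_ix_i),&&\delta_i=\frac12(\alpha_i^2-\lambda).
\end{align*}

\begin{lemma}\label{inv}
The function $\rho$ is a constant multiple of $\prod_i\sin(\alpha_ix_i)$. Moreover $\delta_i\ge0$, and
\begin{align}\label{traces}
\tr L_i=w_i,&&\tr L_i^2=w_i^2+2\delta_i,&&\tr(L_iL_j)=0\quad(i\ne j).
\end{align}
\end{lemma}

\begin{proof}
The function $\rho$ is the norm of the exterior product of a basis of $\ft$. So it is Lipschitz on $Q$, positive on $Q^\circ$, and zero on $\partial Q$. By Lemma \ref{sys} it is an eigenfunction of the Laplacian, hence the first Dirichlet eigenfunction of the box. Now \eqref{traces} follows from $\tr L=d\log\rho$ and \eqref{hor}. At $x_i=a_i/2$ we get $2\delta_i=\tr L_i^2\ge0$.
\end{proof}

We use the following result of Wilking \cite[Corollary 10]{Wil07}. Let $c:\R\rightarrow M^n$ be a geodesic in a manifold of nonnegative sectional curvature, and let $\mathcal V$ be an $(n-1)$-dimensional space of normal Jacobi fields along $c$ such that $\langle J_1',J_2\rangle=\langle J_1,J_2'\rangle$ for all $J_1,J_2\in\mathcal V$. Then
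\begin{align}\label{wil}
\mathcal V=\mbox{span}\{J\in\mathcal V:J(t)=0\mbox{ for some }t\}\oplus\{J\in\mathcal V:J\mbox{ is parallel}\}.
\end{align}

\begin{lemma}\label{supp}
$L_i=\Pi_iL_i\Pi_i$ and $\partial_i\Pi_i=0$.
\end{lemma}

\begin{proof}
Extend an $i$-line to a complete geodesic $c$ of $\Sigma$. By Proposition \ref{sec}, its image in $Q$ runs back and forth along that line. So the only nonzero isotropy algebras along $c$ are $\R\ell_i^+$ and $\R\ell_i^-$. Let $\mathcal V$ be spanned by the Killing fields in $\ft$ and by the parallel fields $\partial_j$, $j\ne i$, of the flat submanifold $\Sigma$. The symmetry condition holds because $L_i$ is symmetric. The Killing fields are normal to $\Sigma$, so the first summand in \eqref{wil} is $P_i$.

If $J\in\mathcal V$ is parallel, then $\langle J,\ell_i^\pm\rangle'=\langle J',\ell_i^\pm\rangle+\langle J,(\ell_i^\pm)'\rangle=2\langle J',\ell_i^\pm\rangle=0$. Since $\ell_i^\pm$ has a zero, $J$ is everywhere orthogonal to $P_i$. Hence an element of $\ft$ which is orthogonal to $P_i$ at one point of the $i$-line is parallel along it, and stays orthogonal to $P_i$. This says that $L_i$ vanishes on $\ker\Pi_i$, and that $\ker\Pi_i$ does not depend on $x_i$.
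\end{proof}

Next we introduce the $h$-symmetric endomorphisms
\begin{align*}
N_i=-(\partial_iL_i+w_iL_i).
\end{align*}
By Lemma \ref{supp}, \eqref{traces} and \eqref{ver},
\begin{align}\label{N}
N_i=\Pi_iN_i\Pi_i,&&\tr N_i=\alpha_i^2,&&\sum_iN_i=\lambda\Id.
\end{align}

\begin{lemma}\label{dich}
\begin{enumerate}
  \item If $\dim P_i=1$, then $L_i=w_i\Pi_i$, $\delta_i=0$, and $N_i=\lambda\Pi_i$.
  \item If $\dim P_i=2$, then $\det(L_i|_{P_i})=-\delta_i$, $N_i\ge\delta_i\Pi_i$, and $\delta_i>0$.
\end{enumerate}
In both cases $N_i$ is positive-definite on $P_i$.
\end{lemma}

\begin{proof}
Part $(1)$ and the value of the determinant follow from \eqref{traces} and \eqref{N}. In case $(2)$, the Cayley--Hamilton theorem gives $L_i^2-w_iL_i=\delta_i\Pi_i$. So by \eqref{jac},
\begin{align*}
N_i=R(\,\cdot\,,\partial_i)\partial_i+\delta_i\Pi_i\ge\delta_i\Pi_i\ge0.
\end{align*}

Suppose $\delta_i=0$, and work on one $i$-line. For $x_i\ne a_i/2$, the operator $E=L_i/w_i$ is an orthogonal projection of rank one, and $N_i=\alpha_i^2E-w_i\partial_iE$. In particular $\partial_iE$ is symmetric. Differentiating $E^2=E$ shows that $\partial_iE$ interchanges $\im E$ and $\ker E$. Hence $h(N_iu,u)=0$ for $u\in\ker E$. As $N_i\ge0$, we get $N_iu=0$. So $\partial_iE$ vanishes on $\ker E$, and by symmetry $\partial_iE=0$. Thus $E$ is constant on each half of the line. The two values agree, because $L_i=w_iE$ is differentiable at the midpoint and $w_i$ has a simple zero there. For every $u\in\ft$, the length of the component $u-Eu$ is then constant along the line. Since $\ell_i^+$ and $\ell_i^-$ each vanish at one end, both lie in $\im E$. This contradicts $\dim P_i=2$.
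\end{proof}

\begin{corollary}\label{meet}
$\dim(P_i\cap P_j)\le1$ for $i\ne j$.
\end{corollary}

\begin{proof}
Otherwise $P_i=P_j$ is a plane. Since all $N_k\ge0$, \eqref{N} gives $N_i+N_j\le\lambda\Id$ on this plane. Taking the trace yields $\alpha_i^2+\alpha_j^2\le2\lambda$, whereas $\delta_i,\delta_j>0$.
\end{proof}

\subsection{Separation of variables}

Let $A=h^{-1}$, regarded as a function with values in $\Sym^2\ft$, and let $h_i$ be the restriction of $h$ to $P_i$.

\begin{lemma}\label{sep}
$\partial_iA$ lies in $\Sym^2P_i$ and depends only on $x_i$.
\end{lemma}

\begin{proof}
The symmetric map $\partial_iA=-2L_iA:\ft^\ast\rightarrow\ft$ has image in $P_i$, which is the first assertion. So for $j\ne i$, the tensor $\partial_j\partial_iA$ lies in $\Sym^2(P_i\cap P_j)$. By Corollary \ref{meet}, it is a multiple of $u\otimes u$ for some $u\in\ft$. On the other hand, $\tr(h\,\partial_iA)=-2w_i$ does not depend on $x_j$. By \eqref{traces},
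\begin{align*}
0=\partial_j\tr(h\,\partial_iA)=\tr(h\,\partial_j\partial_iA)-4\tr(L_jL_i)=\tr(h\,\partial_j\partial_iA).
\end{align*}
As $h$ is positive-definite, $\partial_j\partial_iA=0$.
\end{proof}

\begin{proposition}\label{hi}
$h_i$ depends only on $x_i$.
\end{proposition}

\begin{proof}
If $\dim P_i=1$, then $\partial_i\log|\ell_i^+|=w_i$. By \eqref{angle}, $|\ell_i^+|=\alpha_i^{-1}\sin(\alpha_ix_i)$.

Let $\dim P_i=2$, and use the basis $\ell_i^+,\ell_i^-$ of $P_i$. Since $L_i|_{P_i}=-\frac12(\partial_iA)h_i$, Lemma \ref{dich} gives
\begin{align*}
\det(\partial_iA)\det h_i=-4\delta_i\ne0.
\end{align*}
By Lemma \ref{sep}, $\det h_i$ depends only on $x_i$.

Now fix $j\ne i$. Restricting the identity $\partial_jh=-h(\partial_jA)h$ to $P_i$, we find
\begin{align}\label{var}
\partial_jh_i=-h_iBh_i,&&B=\Pi_i(\partial_jA)\Pi_i^\ast\in\Sym^2P_i.
\end{align}
By Lemmas \ref{supp} and \ref{sep}, $B$ does not depend on $x_i$. Write $h_i=(h_{ab})$ and $B=(b_{ab})$. Then
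\begin{align*}
b_{11}h_{11}+2b_{12}h_{12}+b_{22}h_{22}=\tr(Bh_i)=-\partial_j\log\det h_i=0.
\end{align*}
As $x_i\rightarrow0$ along an $i$-line, $h_{11}$ and $h_{12}$ tend to zero, while $h_{22}$ has a positive limit because $\ell_i^-\notin\R\ell_i^+$. Hence $b_{22}=0$. The other end gives $b_{11}=0$. So $b_{12}h_{12}\equiv0$. If $b_{12}\ne0$ on an open set, then $h_{12}$ vanishes there, while \eqref{var} gives $\partial_jh_{12}=-b_{12}h_{11}h_{22}\ne0$. This is absurd. Therefore $B=0$.
\end{proof}

\subsection{Integration of the system}

\begin{lemma}\label{xi}
If $\dim P_j=2$, then $P_j$ contains a vector $\xi_j$ with $|\xi_j|\equiv1$ on $M$.
\end{lemma}

\begin{proof}
By Proposition \ref{hi}, it suffices to find a nonzero vector in $P_j$ whose length is constant along one $j$-line. Fix such a line; on it $\Pi_j$ is constant. For $i\ne j$ and $u\in P_i$, Proposition \ref{hi} and Lemma \ref{supp} give
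\begin{align*}
0=\partial_jh(u,u)=2h(L_ju,u)=2h(L_j\Pi_ju,\Pi_ju)=\partial_jh(\Pi_ju,\Pi_ju).
\end{align*}
So we are done unless $\Pi_jP_i=0$ for all $i\ne j$.

In that case \eqref{N} shows that $N_j=\lambda\Id$ on $P_j$. Thus $\alpha_j^2=2\lambda$ and $\delta_j=\alpha_j^2/4$. Drop the index $j$. On $P$ we have $\partial(\sin(\alpha x)L)=-\lambda\sin(\alpha x)\Id$, so that
\begin{align*}
L|_P=\frac{\alpha}{2\sin(\alpha x)}\big(\cos(\alpha x)\Id+S\big)
\end{align*}
for a constant endomorphism $S$. From $\tr L=w$ and $\det(L|_P)=-\delta$ we get $\tr S=0$ and $\det S=-1$. Let $u_\pm$ be eigenvectors of $S$ for the eigenvalues $\pm1$. They are eigenvectors of $L$ for the distinct eigenvalues $\frac\alpha2\cot\frac{\alpha x}2$ and $-\frac\alpha2\tan\frac{\alpha x}2$. Hence they are orthogonal, and we can scale them so that $|u_+|=\sin\frac{\alpha x}2$ and $|u_-|=\cos\frac{\alpha x}2$. Take $\xi_j=u_++u_-$.
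\end{proof}

If $\dim P_j=1$, we set $\xi_j=0$. In both cases the length of $\ell_j^+$ is not constant, so we can write
\begin{align}\label{dec}
\ell_j^+=f_jv_j+\varphi_j\xi_j,
\end{align}
where $v_j\in P_j$ is a unit vector orthogonal to $\xi_j$, $f_j>0$, and $\varphi_j=h(\ell_j^+,\xi_j)$. By Proposition \ref{hi}, $f_j$, $\varphi_j$ and $v_j$ depend only on $x_j$. If $\dim P_j=2$, then in the orthonormal basis $v_j,\xi_j$,
\begin{align}\label{mat}
L_j|_{P_j}=\begin{pmatrix}w_j&b_j\\b_j&0\end{pmatrix},&&b_j^2=\delta_j.
\end{align}
In particular $b_j$ is constant. If $\dim P_j=1$, we set $b_j=0$.

\begin{lemma}\label{perp}
$v_j$ is orthogonal to $P_i$ for all $i\ne j$.
\end{lemma}

\begin{proof}
We first show that $h(N_jv_j,v_j)=\lambda$. This is clear if $\dim P_j=1$. If $\dim P_j=2$, we differentiate $h(L_j\xi_j,\xi_j)=0$ with respect to $x_j$ and obtain
\begin{align*}
h(N_j\xi_j,\xi_j)=2|L_j\xi_j|^2=2\delta_j.
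\end{align*}
Hence $h(N_jv_j,v_j)=\alpha_j^2-2\delta_j=\lambda$.

By \eqref{N}, it follows that $\sum_{i\ne j}h(N_iv_j,v_j)=0$. Each $N_i$ is positive-definite on $P_i$ and zero on its orthogonal complement. So $\Pi_iv_j=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cube}]
Let $\fk\subset\ft$ be the span of the $\xi_j$. By Lemma \ref{perp}, the $v_j$ are orthonormal and orthogonal to $\fk$. Since the $P_j$ span $\ft$, \eqref{dec} shows that
\begin{align}\label{split}
\ft=\R\ell_1^+\oplus\cdots\oplus\R\ell_m^+\oplus\fk.
\end{align}
For $\eta\in\fk$, we have $\Pi_j\eta\in\R\xi_j$, and hence $\partial_jh(\eta,\eta)=2h(L_j\Pi_j\eta,\Pi_j\eta)=0$. So $h|_{\fk}$ is constant.

Next we determine $f_j$ and $\varphi_j$. By \eqref{mat}, or by Lemma \ref{dich}$(1)$,
\begin{align*}
\varphi_j'=2b_jf_j,&&f_j'=w_jf_j.
\end{align*}
For the second equation, note that $f_j^2$ is the determinant of $h_j$ in the fixed basis $\ell_j^+,\xi_j$ (or $\ell_j^+$ alone) of $P_j$. Since $\varphi_j(0)=0$, we have $\varphi_j=O(x_j^2)$, and \eqref{angle} gives $f_j=\alpha_j^{-1}\sin(\alpha_jx_j)$. In the linear coordinates $(\theta_1,\dots,\theta_m,\eta)$ on $\ft$ given by \eqref{split}, the metric on $M_0$ is therefore
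\begin{align}\label{final}
g=\sum_j\Big(dx_j^2+\frac{\sin^2(\alpha_jx_j)}{\alpha_j^2}d\theta_j^2\Big)+\Big|d\eta+\sum_j\varphi_j\xi_j\,d\theta_j\Big|^2.
\end{align}

It remains to check the global structure. Write $\ell_j^-=c_j\ell_j^++c_j'\xi_j=c_jf_jv_j+(c_j\varphi_j+c_j')\xi_j$. This vector vanishes at $x_j=a_j$, and its $\xi_j$-component vanishes to second order there. So \eqref{angle} forces $c_j=\pm1$. The lattice vectors $\ell_j^--c_j\ell_j^+$ span $\fk$, and together with the $\ell_j^+$ they generate $\Lambda$. Hence $K=\exp\fk$ is a subtorus of $T$, and $T/K$ is the direct product of the circles generated by the $\ell_j^+$. An isotropy group of $T$ is a product of circles generated by vectors $\ell_j^\pm$, at most one for each $j$. So it injects into $T/K$, and $K$ acts freely.

The closed Riemannian manifold $M/K$ is the metric completion of $M_0/K$. By \eqref{final}, where each $\theta_j$ has period $2\pi$ on $M_0/K$, it is the product of the round $2$-spheres of curvatures $\alpha_j^2$. The $K$-orbits are totally geodesic since $h|_{\fk}$ is constant. The curvature form of the connection is
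\begin{align*}
\sum_j\varphi_j'\xi_j\,dx_j\wedge d\theta_j=\sum_j2b_j\xi_j\,\omega_j.
\end{align*}
Thus $(M,g)$ is a Wang--Ziller space with $q_j=2b_j\xi_j$.
\end{proof}

\section{Products of spheres}\label{ps}

In this section $M=Z=S^k\times(S^3)^m$ with $4\le k\le7$, so that $H$ is trivial and the $\ell_a$ form a basis of $\ft$.

\subsection{Diagonalization}

\begin{lemma}\label{diag}
$h$ is diagonal in the basis $\{\ell_a\}$.
\end{lemma}

\begin{proof}
Fix $a$, and let $s$ be the linear map of $\ft$ which changes the sign of $\ell_a$ and fixes the other basis vectors. Put $\bar h=s^Ths$ and $\bar L=\frac12\bar h^{-1}d\bar h=sLs$. By \eqref{ver}, the difference $D=\bar L-L$ satisfies $\Div D=0$. Let
\begin{align*}
\Phi=h^{-1}\bar h,&&u=\tr\Phi,&&|D|^2=\sum_i\tr(h^{-1}D_{e_i}^T\bar hD_{e_i}).
\end{align*}
As $L$ is $h$-symmetric and $\bar L$ is $\bar h$-symmetric, we have $d\Phi=2(\Phi\bar L-L\Phi)=2h^{-1}D^T\bar h$. Hence $du=2\tr(\Phi D)$, and we arrive at the Mazur identity
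\begin{align*}
\Delta_Mu=4|D|^2\quad\mbox{on }M_0.
\end{align*}
The Gram matrix of $g_0$ is diagonal, hence unchanged by $s$, and it is uniformly equivalent to $h$. So $h$ and $\bar h$ are uniformly equivalent, and $u$ is bounded. By the Cauchy--Schwarz inequality, $|du|\le2\sqrt u\,|D|\le C|D|$. Therefore
\begin{align*}
4\int_M\chi_\varepsilon^2|D|^2=-2\int_M\chi_\varepsilon\langle d\chi_\varepsilon,du\rangle\le2C\int_M\chi_\varepsilon|d\chi_\varepsilon||D|,
\end{align*}
and \eqref{cut} implies $D=0$.

Thus $L$ commutes with $s$ for every $a$, and $L\ell_a=(d\log|\ell_a|)\ell_a$. For $a\ne b$, it follows that $h(\ell_a,\ell_b)$ is a constant multiple both of $|\ell_a|^2$ and of $|\ell_b|^2$. These two functions vanish on different facets, so they are not proportional. Hence $h(\ell_a,\ell_b)=0$.
\end{proof}

\subsection{The curvature operator}

We use two classical results. A closed Einstein manifold with nonnegative curvature operator is locally symmetric \cite{Tac74}. An irreducible symmetric space with an isometry whose fixed set has a component of codimension one has constant curvature \cite{Iwa66}.

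\begin{proof}[Proof of Theorem \ref{prod}]
By Lemmas \ref{flat} and \ref{diag}, we have $g=g_Q+\sum_a|\ell_a|^2d\theta_a^2$ on $M_0$. So the maps $s_a:\theta_a\mapsto-\theta_a$ are isometries of $M_0$, and they extend to $M$. At a point of $Q^\circ\times\{1\}$, the group they generate acts on the summands of
\begin{align*}
\Lambda^2TM=\Lambda^2TQ\oplus\bigoplus_a(TQ\wedge\ell_a)\oplus\bigoplus_{a<b}\R(\ell_a\wedge\ell_b)
\end{align*}
by pairwise distinct characters. Hence the curvature operator preserves each summand. On $\Lambda^2TQ$ it is nonnegative by Corollary \ref{box}$(2)$. Each of the other summands consists of decomposable bivectors, so there it is nonnegative because the sectional curvature is. By invariance and continuity, $g$ has nonnegative curvature operator on $M$. Therefore $(M,g)$ is a symmetric space.

Let $M=M_1\times\cdots\times M_j$ be its de Rham decomposition; all factors have dimension at least two. At a point of $Q^\circ\times\{1\}$, the differential of $s_a$ is the reflection in $\ell_a^\perp$. It permutes the tangent spaces of the factors, and as it differs from the identity by a map of rank one, it preserves each of them. So $\ell_a$ is tangent to one factor, the same one throughout the connected set $M_0$, and $s_a$ acts on this factor as a reflection. Such a factor is a round sphere. If no $\ell_a$ were tangent to some factor $M_i$, then $T$ would act trivially on it, and the contractible space $Q$ would have the closed manifold $M_i$ as a direct factor. This is impossible. So $(M,g)$ is a product of round spheres, whose dimensions are determined by the Betti numbers.
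\end{proof}

\section{Classification}\label{cl}

\begin{lemma}\label{count}
For $M=Z/H$ we have $2n-3r\ge0$. Equality holds if and only if $M=(S^3)^m$. Moreover, $2n-3r=1$ if and only if $M=S^5\times(S^3)^m$ or $M=(S^3)^m/S^1$.
\end{lemma}

\begin{proof}
A factor $S^{2k-1}$ of $Z$ contributes $k-2$ to $2n-3r$, a factor $S^{2k}$ contributes $k$, and $H$ contributes $\dim H$. Recall that $k\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{high}]
By Theorem \ref{esea}, we may assume that $M=Z/H$ and that $g$ is invariant. The hypotheses on $n$ and $r$ say that $2n-3r\le1$, so $M$ is one of the manifolds in Lemma \ref{count}. If $M=S^5\times(S^3)^m$, then Theorem \ref{prod} gives $(2)$. Otherwise $M$ is a Wang--Ziller space over $(S^2)^m$ by Theorem \ref{cube}, with $\dim K=n-2m$. If $M=(S^3)^m$, then $\dim K=m$, and Example \ref{full} gives $(1)$. If $M=(S^3)^m/S^1$, then $\dim K=m-1$, which is $(3)$.

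The converse is clear for $(1)$ and $(2)$. A space as in $(3)$ has nonnegative curvature by Proposition \ref{crit}. A maximal torus of $SU(2)^m\times K$ acts on it with finite kernel. This torus has rank $2m-1$, and over a fixed point in $(S^2)^m$ its isotropy groups have dimension $m=n-(2m-1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{low}]
By \cite{KimMcGPak74}, an effective action of $T^{n-2}$ on a closed simply-connected manifold of dimension $n\ge4$ has a point whose isotropy group is a $2$-torus. So such an action is isotropy-maximal. In nonnegative curvature, Theorem \ref{esea} and Lemma \ref{count} then give $n\le6$. For $n=5$ and $n=6$ we have $n-2=\lfloor2n/3\rfloor$, so Theorem \ref{high} applies. In dimension six it leaves only $S^3\times S^3$. In dimension five it leaves the round $S^5$ and the Wang--Ziller circle bundles over $S^2\times S^2$, which are the spaces $T^{p,q}$ by Example \ref{tpq}. The converse is part of Theorem \ref{high}.
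\end{proof}

\begin{thebibliography}{99}

\bibitem{Ber61}
M.~Berger, \emph{Sur quelques vari\'et\'es d'Einstein compactes}, Ann. Mat. Pura Appl. (4) \textbf{53} (1961), 89--95.

\bibitem{Bes87}
A.~L. Besse, \emph{Einstein manifolds}, Springer-Verlag, Berlin, 1987.

\bibitem{Car69}
B.~Carter, \emph{Killing horizons and orthogonally transitive groups in space-time}, J. Math. Phys. \textbf{10} (1969), 70--81.

\bibitem{CheGro71}
J.~Cheeger and D.~Gromoll, \emph{The splitting theorem for manifolds of nonnegative Ricci curvature}, J. Differential Geom. \textbf{6} (1971), 119--128.

\bibitem{Che11}
D.~Chen, \emph{Examples of Einstein manifolds in odd dimensions}, Ann. Global Anal. Geom. \textbf{40} (2011), 339--377.

\bibitem{Che26}
L.~Cheng, \emph{On positively curved Einstein four-manifolds with Euler characteristic at most three}, arXiv:2609.23337, 2026.

\bibitem{CveLuPagPop09}
M.~Cveti\v{c}, H.~L\"u, D.~N. Page, and C.~N. Pope, \emph{New Einstein--Sasaki and Einstein spaces from Kerr--de Sitter}, J. High Energy Phys. (2009), no.~7, 082.

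\bibitem{Dea04}
O.~Dearricott, \emph{Positive sectional curvature on $3$-Sasakian manifolds}, Ann. Global Anal. Geom. \textbf{25} (2004), 59--72.

\bibitem{EscSea21}
C.~Escher and C.~Searle, \emph{Torus actions, maximality, and non-negative curvature}, J. Reine Angew. Math. \textbf{780} (2021), 221--264.

\bibitem{GalSea11}
F.~Galaz-Garc\'ia and C.~Searle, \emph{Low-dimensional manifolds with non-negative curvature and maximal symmetry rank}, Proc. Amer. Math. Soc. \textbf{139} (2011), 2559--2564.

\bibitem{GauMarSpaWal04}
J.~P. Gauntlett, D.~Martelli, J.~Sparks, and D.~Waldram, \emph{Sasaki--Einstein metrics on $S^2\times S^3$}, Adv. Theor. Math. Phys. \textbf{8} (2004), 711--734.

\bibitem{GurLeB99}
M.~J. Gursky and C.~LeBrun, \emph{On Einstein manifolds of non-negative sectional curvature}, Ann. Global Anal. Geom. \textbf{17} (1999), 315--328.

\bibitem{GurMal26}
M.~J. Gursky and A.~Malchiodi, \emph{Einstein four-manifolds of positive sectional curvature and ADM mass}, arXiv:2609.30803, 2026.

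\bibitem{HasSakYas05}
Y.~Hashimoto, M.~Sakaguchi, and Y.~Yasui, \emph{New infinite series of Einstein metrics on sphere bundles from AdS black holes}, Comm. Math. Phys. \textbf{257} (2005), 273--285.

\bibitem{Iwa66}
N.~Iwahori, \emph{On discrete reflection groups on symmetric Riemannian manifolds}, Proc. U.S.--Japan Seminar in Differential Geometry (Kyoto, 1965), Nippon Hyoronsha, Tokyo, 1966, pp.~57--62.

\bibitem{KimMcGPak74}
S.~K. Kim, D.~McGavran, and J.~Pak, \emph{Torus group actions on simply connected manifolds}, Pacific J. Math. \textbf{53} (1974), 435--444.

\bibitem{LiSun26}
M.~Li and S.~Sun, \emph{Compact toric Einstein four-manifolds}, arXiv:2610.10425, 2026.

\bibitem{Liu25}
T.~Liu, \emph{Toric Einstein $4$-manifolds with non-negative sectional curvature}, preprint, 2025.

\bibitem{Maz82}
P.~O. Mazur, \emph{Proof of uniqueness of the Kerr--Newman black hole solution}, J. Phys. A \textbf{15} (1982), 3173--3180.

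\bibitem{OAI26a}
OpenAI, \emph{Positively curved Einstein four-manifolds}, preprint, \url{https://github.com/openai/math}, 2026.

\bibitem{OAI26b}
OpenAI, \emph{Zero-plane rigidity for Einstein four-manifolds}, preprint, \url{https://github.com/openai/math}, 2026.

\bibitem{Ozu26}
T.~Ozuch, \emph{Positive Einstein metrics on infinitely many four-manifolds}, arXiv:2610.08052, 2026.

\bibitem{Tac74}
S.~Tachibana, \emph{A theorem on Riemannian manifolds of positive curvature operator}, Proc. Japan Acad. \textbf{50} (1974), 301--302.

\bibitem{WanZil90}
M.~Y. Wang and W.~Ziller, \emph{Einstein metrics on principal torus bundles}, J. Differential Geom. \textbf{31} (1990), 215--248.

\bibitem{Wie15}
M.~Wiemeler, \emph{Torus manifolds and non-negative curvature}, J. Lond. Math. Soc. (2) \textbf{91} (2015), 667--692.

\bibitem{Wil07}
B.~Wilking, \emph{A duality theorem for Riemannian foliations in nonnegative sectional curvature}, Geom. Funct. Anal. \textbf{17} (2007), 1297--1320.

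\bibitem{Yan00}
D.~Yang, \emph{Rigidity of Einstein $4$-manifolds with positive curvature}, Invent. Math. \textbf{142} (2000), 435--450.

\end{thebibliography}

\end{document}
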